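\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\title{A polariton vortex for Kerr black hole physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Draining vortices share a horizon and an ergoregion with rotating black holes, but their waves obey a different equation. The known flow that matches the Kerr equator has vorticity, which a superfluid cannot carry. Here, we give in closed form an irrotational vortex whose sound waves obey exactly the radial equation of a scalar field on the four-dimensional Kerr spacetime, for any spin $0<a<M$. One parameter of an optical potential sets the separation constant. We give the pump that makes this vortex an exact steady state of a polariton microcavity. We then prove, keeping the full Bogoliubov dispersion, that any nonzero loss rate makes it stable once its topological charge is large enough. In the limit of large charge followed by small loss, the response to a probe is the Kerr Green function. The construction covers every superradiant scalar mode.
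\end{abstract}

\section{Introduction}

Sound in a moving fluid propagates like a field on a curved spacetime \cite{unruh}. A draining vortex provides a horizon surrounded by an ergoregion \cite{visser}, and such flows have been used to observe superradiance in water \cite{torres} and signatures of a rotating spacetime in superfluid helium \cite{svancara}.

In polariton fluids the flow is shaped with light. Jacquet \textit{et al.} \cite{jacquet} created horizons optically, and obtained a rotating inflow fast enough to contain a horizon and an ergosurface, although they could not locate these surfaces. Since then, the pump has been used to tailor one-dimensional horizons and the mass of the excitations \cite{falque}, and negative-energy modes have been measured in a non-draining vortex stabilised by losses \cite{guerrero}. The Penrose effect \cite{solnyshkov} and entanglement from superradiance \cite{delhom} have been studied theoretically.

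These rotating flows resemble the Kerr black hole qualitatively, and do not have its scattering amplitudes. The closest match that we know of is due to Visser and Weinfurtner \cite{vw}, who cast the equatorial slice of Kerr in acoustic form. Their flow has vorticity, so the acoustic wave equation holds only approximately on it. Its density vanishes at the horizon, and it describes the equator alone. The difficulty of working without vorticity, even at slow rotation, was noted again recently \cite{pomakov}.

Here, we match the separated wave equation instead of a slice of the metric, as was done for the Schwarzschild black hole with a nozzle \cite{abdalla}. The key observation is that rotation enters the Kerr radial equation through the angular velocity $a/(r^2+a^2)$. This is the angular velocity of an irrotational vortex if the laboratory radius is $\sqrt{r^2+a^2}$. We also show that the match survives dispersion. This is not automatic, because dispersive flows with two horizons or with an ergoregion are prone to instabilities \cite{laser,giacomelli}. All our results are analytical.

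We first explain how a pump and an optical potential impose a chosen flow. We then construct the vortex and derive its wave equation. In the fourth section, we follow sound waves across both horizons and show that none of them grows. The fifth section extends this result to the full Gross-Pitaevskii equation, and the sixth deals with the response to a probe and with superradiance.

\section{Polariton fluids under a tailored pump}\label{sec:pump}

We describe polaritons of mass $m^*$ with the driven-dissipative Gross-Pitaevskii equation, as in \cite{jacquet}. Velocities are measured in units of the speed of sound $c_\infty$ far from the vortex, and energies in units of $m^*c_\infty^2$. In the frame of the pump frequency,
\begin{equation}\label{gpe}
i\varepsilon\partial_t\psi=-\frac{\varepsilon^2}{2}\nabla^2\psi+\Big(|\psi|^2+V-\frac{i\varepsilon\gamma}{2}\Big)\psi+F .
\end{equation}
Here $\varepsilon$ is the healing length $\hbar/m^*c_\infty$ in the chosen unit of length, $\gamma$ is the loss rate and $F$ is the pump. The potential $V$ is the external potential minus the pump detuning. Any bounded $V$ therefore corresponds, at a suitable detuning, to a repulsive potential such as a control beam creates \cite{jacquet}.

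We use polar coordinates $(\rho,\theta)$ and place an impenetrable defect at the centre, so that $\rho>\rho_0$ and $\psi=0$ on the wall $\rho=\rho_0$. We choose a density $n(\rho)>0$, a velocity $\bm v=\nabla S$ and a real function $W(\rho)$. To let the density heal at the wall we set
\[
n_\varepsilon=n\,\chi\big((\rho-\rho_0)/\varepsilon\big)^2,
\]
where $0\le\chi\le1$ is smooth, $\chi(0)=0$, and $\chi=1$ on $[1,\infty)$. We define
\[
T=\bm v\cdot\nabla+\tfrac12\nabla\cdot\bm v,\qquad P=-\nabla^2+W,
\]
and take
\begin{equation}\label{controls}
V=-n_\varepsilon-\frac{v^2}{2}+\frac{\varepsilon^2}{2}W,\qquad
F=e^{iS/\varepsilon}\Big[i\varepsilon\Big(T+\frac\gamma2\Big)-\frac{\varepsilon^2}{2}P\Big]\sqrt{n_\varepsilon}.
\end{equation}
For $\psi=e^{iS/\varepsilon}\Psi$, Eq.~\eqref{gpe} becomes
\[
i\varepsilon\Big(\partial_t+T+\frac\gamma2\Big)\Psi=\frac{\varepsilon^2}{2}P\Psi+(|\Psi|^2-n_\varepsilon)\Psi+Fe^{-iS/\varepsilon}.
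\]
Thus $\psi_0=\sqrt{n_\varepsilon}\,e^{iS/\varepsilon}$ is an exact steady state. No continuity equation constrains $n$ and $\bm v$, because the pump adds or removes polaritons locally.

We now add a weak probe $-\frac i2\varepsilon^2e^{iS/\varepsilon}f$ to $F$, and write $\Psi=\sqrt{n_\varepsilon}+\varepsilon p/2+iq$, with $f$, $p$ and $q$ real. The quantity $q/\sqrt n$ is the phase modulation of the emitted light. To first order, $u=(q,p)$ obeys the Bogoliubov equation
\begin{equation}\label{bog}
\Big(\partial_t+\frac\gamma2\Big)u=\mathcal Lu-\begin{pmatrix}0\\ f\end{pmatrix},\qquad
\mathcal L=\begin{pmatrix}-T&-n_\varepsilon-\varepsilon^2P/4\\ P&-T\end{pmatrix}.
\end{equation}
Losses multiply every free solution by $e^{-\gamma t/2}$. Removing this factor and setting $\varepsilon=0$ gives the acoustic equation
\begin{equation}\label{acoustic}
(\partial_t+T)\frac1n(\partial_t+T)q+Pq=f,
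\end{equation}
with speed of sound $c_s=\sqrt n$. This limit is justified in Sections \ref{sec:stab} and \ref{sec:super}.

The function $W$ acts as a position-dependent squared mass \cite{falque}. Following the idea of \cite{hossenfelder}, we use it to absorb a rescaling $q=h(\rho)\Phi$ of the field. Any real, formally symmetric operator $O=-\partial_\mu o^{\mu\nu}\partial_\nu+o$ satisfies
\[
hO(h\Phi)=-\partial_\mu(h^2o^{\mu\nu}\partial_\nu\Phi)+h(Oh)\Phi .
\]
With a constant $Q$ and the choice
\begin{equation}\label{W}
W=\frac{Q}{\rho^2}+\frac{\nabla^2h-T(n^{-1}Th)}{h},
\end{equation}
Eq.~\eqref{acoustic} therefore reads
\begin{equation}\label{kg}
-\partial_t\Big(\frac{h^2}{n}d_t\Phi\Big)+\nabla\cdot\Big(h^2\nabla\Phi-\frac{h^2}{n}\bm v\,d_t\Phi\Big)-\frac{h^2Q}{\rho^2}\Phi=-hf,
\end{equation}
where $d_t=\partial_t+\bm v\cdot\nabla$.

\section{Kerr waves with polaritons}\label{sec:kerr}

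Take a Kerr black hole of mass $M$ and spin $0<a<M$, and write
\[
\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\qquad r_\pm=M\pm\sqrt{M^2-a^2}.
\]
A massless scalar mode of frequency $\omega$, multipole $l$ and azimuthal number $m_K$ obeys the radial Teukolsky equation \cite{teukolsky}
\begin{equation}\label{teuk}
(\Delta R')'+\Big(\frac{K^2}{\Delta}-\lambda\Big)R=0,\qquad K=(r^2+a^2)\omega-am_K .
\end{equation}
The separation constant $\lambda=\lambda_{lm_K}(a\omega)$ is such that $\lambda+2am_K\omega$ is the $(l,m_K)$ eigenvalue of $-\nabla^2_{S^2}+a^2\omega^2\sin^2\vartheta$ on the sphere.

Consider a flow $\bm v=-w\,\bm e_\rho+(C/\rho)\bm e_\theta$, which is irrotational for any $w(\rho)$. Its radial wavenumber, conjugate to the coordinate $\int c_s\,d\rho/(c_s^2-w^2)$, has the square
\[
\Big(\omega-\frac{mC}{\rho^2}\Big)^2-m^2\,\frac{c_s^2-w^2}{\rho^2}.
\]
For Eq.~\eqref{teuk}, the coordinate is $r_*=\int(r^2+a^2)dr/\Delta$ and the corresponding expression is
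\[
\Big(\omega-\frac{m_Ka}{r^2+a^2}\Big)^2-\lambda\,\frac{\Delta}{(r^2+a^2)^2}.
\]
Identifying the two coordinates and the two pairs of radial profiles leads to
\begin{equation}\label{vortex}
\boxed{\;\rho=\sqrt{r^2+a^2},\qquad n=\frac{\rho^2}{r^2},\qquad w=\sqrt{\frac{2Mr}{\rho^2}+\frac{a^2}{r^2}},\qquad C=ja\;}
\end{equation}
and we take $h=\rho/\sqrt r$ in \eqref{W}. The basic case is $j=1$. Other positive integers $j$ will be useful in Section \ref{sec:super}. The field $\psi_0$ is single-valued when its topological charge $J=C/\varepsilon$ is an integer, so the acoustic limit is the limit of large charge.

We now verify that the match is exact. Let $\nu=w/c_s$ be the radial Mach number and set
\[
D=\rho^2(c_s^2-w^2)=\rho^4(1-\nu^2)/r^2 .
\]
We insert $\Phi=\phi(r)e^{-i\omega t+im\theta}$ in \eqref{kg} and put $m_K=jm$. Using $\partial_\rho=(\rho/r)\partial_r$, $h^2/n=r$ and $d_t\phi=-iK\phi/\rho^2-\nu\rho^2\phi'/r^2$, we find, after multiplication by $r$,
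\begin{equation}\label{phi}
(D\phi'-i\nu K\phi)'-i\nu K\phi'+\Big(\frac{r^2K^2}{\rho^4}-m^2-Q\Big)\phi=-rhf .
\end{equation}
Next we write $\phi=e^{i\Theta}R$ with $\Theta'=\nu K/D$. Since $r^2/\rho^4=(1-\nu^2)/D$, this gives
\begin{equation}\label{R}
(DR')'+\Big(\frac{K^2}{D}-m^2-Q\Big)R=-rh\,e^{-i\Theta}f .
\end{equation}
Finally, the flow \eqref{vortex} has
\[
D=\frac{\rho^4-a^2\rho^2}{r^2}-2Mr=\Delta .
\]

\emph{Sound waves on the vortex \eqref{vortex} thus obey the Teukolsky equation \eqref{teuk} exactly, with $m_K=jm$ and $\lambda=m^2+Q$.}

The flow does not depend on $\omega$, $l$ or $m$. The polar dimension missing from the cavity is supplied by the single number $Q$, which plays the role of Carter's constant. For a given mode it is set to $\lambda_{lm_K}(a\omega)-m^2$.

The characteristic surfaces agree too. The radial flow is sonic where $\Delta=0$, that is at the images $\rho_\pm$ of the two Kerr horizons. The surface gravity is
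\[
\kappa=\frac{\partial_\rho(c_s^2-w^2)}{2c_s}\bigg|_{\rho_+}=\frac{r_+-r_-}{2(r_+^2+a^2)},
\]
which is the Kerr value. For $j=1$, the horizon rotates at the Kerr rate $\Omega_H=a/(r_+^2+a^2)$. The ergosurface $v^2=c_s^2$ then lies at $\Delta=a^2$, which is the equatorial static limit $r=2M$. Far away the fluid is uniform and at rest, and $W=O(\rho^{-2})$.

It is instructive to compare with the equatorial slice used in \cite{vw},
\[
-\frac{\Delta}{\mathcal R^2}dt^2+\frac{r^2}{\Delta}dr^2+\mathcal R^2(d\varphi-\varpi\,dt)^2,
\]
where $\mathcal R^2=r^2+a^2+2Ma^2/r$ and $\varpi=2Ma/r\mathcal R^2$. After radial shifts of $t$ and $\theta$, the acoustic metric of an irrotational vortex is $-N dt^2+c_s^2d\rho^2/N+\rho^2(d\theta-C\,dt/\rho^2)^2$, with $N=c_s^2-w^2$. Allowing a rotating frame, $\theta=\varphi+\Omega_0t$, the two metrics are proportional when
\[
\frac{C}{\rho^2}=\varpi+\Omega_0,\qquad N=\frac{\rho^2\Delta}{\mathcal R^4},\qquad c_s\frac{d\rho}{dr}=\frac{\rho^2r}{\mathcal R^3}.
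\]
These relations define a flow outside the horizon if and only if $w^2\ge0$, that is
\[
\varpi+\Omega_0\ge\varpi\,\frac{(3r^2+a^2)\sqrt\Delta}{2r^2\mathcal R}.
\]
The last fraction tends to $3/2$ at large $r$, so $\Omega_0=0$ is impossible. The fraction is always below $2$, and $\varpi\le\Omega_H$, so $\Omega_0=\Omega_H$ works. The vorticity of \cite{vw} can therefore be removed in a rotating frame, at the price of compressing the whole exterior into a finite annulus. The vortex \eqref{vortex} needs neither, and we work with it from now on.

\section{Outer and inner horizons}\label{sec:horizons}

The flow has to stop before the singularity $r=0$. We put the wall behind the inner horizon, at $\rho_0=\sqrt{r_0^2+a^2}$ with
\begin{equation}\label{wall}
0<r_0<r_-,\qquad j^2(r_--r_0)\le r_+-r_0 .
\end{equation}
The second condition is automatic for $j=1$. We multiply $w$ by a smooth factor between $0$ and $1$, which vanishes near $r_0$ and equals $1$ on a neighbourhood of $[r_-,\infty)$. The expressions for $n$, $h$ and $C$ are kept, and $W$ is still defined by \eqref{W}. Equations \eqref{phi} and \eqref{R} then hold everywhere, with $D\ge\Delta>0$ in the core $r_0\le r<r_-$. From now on $Q\ge0$, so that $\lambda\ge m^2$.

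We show that this flow has no growing sound wave, even of low regularity. We write $H^s$ for the usual Sobolev spaces.

\emph{Let $\mathrm{Im}\,\omega>0$, and let $\phi$ solve \eqref{phi} with $f=0$. Suppose that $\phi$ is locally in $H^{1/2}$ and vanishes at the wall, and that $q=h\phi$ is square integrable. Then $\phi=0$.}

The regularity $H^{1/2}$ is the natural threshold at horizons \cite{vasy}. We need only two of its consequences for a function of one variable $x$. The function cannot diverge like a power, because it is locally in $L^k$ for every finite $k$. It cannot have a jump, because $\iint|\phi(x)-\phi(x')|^2|x-x'|^{-2}dx\,dx'$ would diverge.

We will also use the following identity twice. Suppose that
\begin{equation}\label{pencil}
(\beta_0U')'+(\beta_1\omega^2+\beta_2\omega-\beta_3)U=0
\end{equation}
on an interval, with real coefficients such that $\beta_0,\beta_1>0$ and $\beta_3\ge0$, and that $\beta_0U'\bar U$ vanishes at both ends. Multiplying by $\bar\omega\bar U$, integrating and taking the imaginary part gives
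\[
\mathrm{Im}\,\omega\int\big[\beta_0|U'|^2+(\beta_1|\omega|^2+\beta_3)|U|^2\big]=0,
\]
so that $U=0$.

The horizons are regular singular points of \eqref{phi}, with exponents $0$ and
\[
\alpha_\pm=\frac{2iK(r_\pm)}{\Delta'(r_\pm)},\qquad \mathrm{Re}\,\alpha_+<0<\mathrm{Re}\,\alpha_- .
\]

\paragraph{Exterior.}
As $\phi$ cannot diverge, on each side of $r_+$ it is a multiple of the analytic solution, which does not vanish at $r_+$. Hence $R\sim(r-r_+)^{-\alpha_+/2}$, the ingoing wave. At infinity $\Theta=O(\sqrt r)$, so square integrability selects $R\sim e^{i\omega r_*}/r$.

Such a solution vanishes by Whiting's argument \cite{whiting}, in the radial form of \cite{sr,tdc}. We reproduce it because our $\lambda$ is a fixed real number and not a spheroidal eigenvalue. The function $y=R\exp(-i\int K\,dr/\Delta)$ satisfies
\[
(\Delta y')'+i(Ky)'+iKy'-\lambda y=0 .
\]
It vanishes like $(r-r_+)^{-\alpha_+}$ at the horizon and is $O(1/r)$ at infinity. With $x=r-M$ we have $\Delta=x^2-(M^2-a^2)$ and $K=\omega\Delta+2M\omega x+2M^2\omega-Cm$. For $z>0$, consider the Laplace transform
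\[
\hat y(z)=\int_{r_+}^\infty e^{2i\omega zx}\,y\,dr .
\]
It replaces $\partial_r$ by $-2i\omega z$ and $x$ by $\partial_z/2i\omega$, without boundary terms. The equation becomes
\begin{multline*}
[z(z-1)\hat y']'-2iM\omega(2z\hat y'+\hat y)\\
+\big[4\omega^2(M^2-a^2)z(z-1)+4\omega(2M^2\omega-Cm)z-\lambda\big]\hat y=0 .
\end{multline*}
On $z>1$, the function $U=(z-1)^{-2iM\omega}\hat y$ therefore solves \eqref{pencil} with $\beta_0=z(z-1)$, $\beta_2=-4Cmz$, $\beta_3=\lambda$ and
\[
\beta_1=4z\Big[\frac{M^2}{z-1}+2M^2+(M^2-a^2)(z-1)\Big].
\]
It vanishes like a power at $z=1$, where $\hat y$ is smooth. It decays exponentially at infinity, because $x\ge\sqrt{M^2-a^2}$. Thus $U=0$. The Laplace transform is analytic and injective, so $\phi=0$ for $r>r_+$.

\paragraph{Between the horizons.}
A nonzero multiple of the analytic solution on the inner side of $r_+$ would now be a jump. Hence $\phi=0$ for all $r>r_-$.

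\paragraph{Core.}
There is no jump at $r_-$ either, so only the exponent $\alpha_-$ is present on its inner side. Thus $R\sim(r_--r)^{\alpha_-/2}$ vanishes at $r_-$, as it does at $r_0$. We pass to the frame of the inner horizon by writing
\[
K=\rho^2\hat\omega+k,\qquad \hat\omega=\omega-\frac{mC}{\rho_-^2},\qquad k=mC\,\frac{r^2-r_-^2}{\rho_-^2}.
\]
Equation \eqref{R} takes the form \eqref{pencil} in the variable $\hat\omega$, with $\beta_0=D$, $\beta_1=\rho^4/D$ and $\beta_3=\lambda-k^2/D$. From $a(r+r_-)\le2ar_-\le\rho_-^2$ and \eqref{wall},
\[
k^2\le m^2j^2(r_--r)^2\le m^2(r_--r)(r_+-r)\le\lambda D .
\]
Hence $\beta_3\ge0$ and $R=0$, which completes the proof.

\section{Stability of the rotating flow}\label{sec:stab}

Short Bogoliubov waves travel faster than sound. They can leave the trapped region and be amplified repeatedly, as in a black hole laser \cite{laser}. We now show that the growth rate of every such process tends to zero at large charge. The precise statement is the following.

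\emph{Fix the flow of Section \ref{sec:horizons}, $Q\ge0$ and any loss rate $\gamma>0$. There is a $J_0$ such that, for all $J\ge J_0$, the state $\psi_0$ is an asymptotically stable solution of the nonlinear equation \eqref{gpe}. All perturbations that vanish at the wall and are small enough in $H^2$ decay exponentially.}

The proof rests on a bound for the resolvent of $\mathcal L$, in a norm $\|\cdot\|_{-1/2}$ that counts quasiparticles. For every $\sigma>0$ and all sufficiently small $\varepsilon$,
\begin{equation}\label{resolvent}
\|u\|_{-1/2}\lesssim\|(s-\mathcal L)u\|_{-1/2}\qquad\text{whenever }\mathrm{Re}\,s\ge\sigma .
\end{equation}
Here $u$ is complex, with components in $H^2\cap H^1_0$. The constants implied by $\lesssim$ and $\asymp$ may depend on $\sigma$, but not on $\varepsilon$, $s$ or $u$. The idea is that the number of quasiparticles is an adiabatic invariant. A growing mode must therefore have a long-wavelength part near the vortex, and Section \ref{sec:horizons} forbids this.

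\paragraph{Energy and number of quasiparticles.}
Let $c_0=\rho_0/r_0>1$ be the largest speed of sound, and let $\eta=\sigma/2c_0$. With Dirichlet conditions on the wall, we define
\[
\Lambda=(-\nabla^2+\eta^2)^{1/2},\qquad B=n_\varepsilon+\frac{\varepsilon^2\Lambda^2}{4},\qquad \Gamma=\frac{\Lambda}{\sqrt{1+\varepsilon^2\Lambda^2}} .
\]
We have $n_\varepsilon\ge1$ outside the healing layer. Inside it, the Poincar\'e inequality bounds $\int|p|^2$ by a multiple of $\varepsilon^2\int|\nabla p|^2$. Hence $B\asymp1+\varepsilon^2\Lambda^2$. Also $1\lesssim\Gamma\le\min(\Lambda,1/\varepsilon)$.

Unlabelled norms and brackets are those of $L^2$, and all forms are antilinear in their first argument. The energy in the frame of the fluid is
\[
\mathcal E(u)=\|\Lambda q\|^2+\langle p,Bp\rangle .
\]
With $Z=\eta^2-W$, we split the generator as $\mathcal L=-iA-T+\mathcal Z$, where
\[
Au=i(-Bp,\Lambda^2q),\qquad \mathcal Zu=(\varepsilon^2Zp/4,-Zq).
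\]
The operator $A$ is self-adjoint for $\mathcal E$, with $|A|\gtrsim1$ and $A^{-1}u=i(-\Lambda^{-2}p,B^{-1}q)$. We set $\|u\|_\beta^2=\mathcal E(|A|^\beta u)$. Then
\begin{align}
\|u\|_{-1}^2&=\langle q,B^{-1}q\rangle+\|\Lambda^{-1}p\|^2,\nonumber\\
\mathcal N(u):=\|u\|_{-1/2}^2&\asymp\|\Gamma^{1/2}q\|^2+\|\Gamma^{-1/2}p\|^2.\label{norms}
\end{align}
The second line follows by interpolation between $\beta=0$ and $\beta=-1$. The form $\mathcal N$ is energy divided by frequency, that is the number of quasiparticles.

From $1\le(1+\varepsilon^2\Lambda^2)^{-1}+\varepsilon\Gamma$ and $B\le c_0^2(1+\varepsilon^2\Lambda^2)$, and from the bounds on $\Gamma$, we obtain
\begin{equation}\label{small}
\|q\|^2\le c_0^2\|u\|_{-1}^2+O(\varepsilon)\,\mathcal N(u),\qquad
\|\mathcal Zu\|_{-1/2}\lesssim\|q\|+\varepsilon\|u\|_{-1/2}.
\end{equation}

\paragraph{Effect of the flow.}
The velocity is tangent to the wall and has bounded derivatives. The group $e^{-tT}$ is transport by the flow, weighted by the square root of the Jacobian. It is unitary and preserves $H^1_0$. For any form $\mathcal F$, let $\dot{\mathcal F}$ be the derivative of $\mathcal F(e^{-tT}\cdot,e^{-tT}\cdot)$ at $t=0$. For small $\varepsilon$, the flow in the healing layer is a rotation and leaves $n_\varepsilon$ unchanged. Therefore
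\begin{align}
\dot{\mathcal E}(u)&=\mathcal S(q)+\frac{\varepsilon^2}{4}\mathcal S(p)+\int(\bm v\cdot\nabla n)|p|^2,\label{Edot}\\
\mathcal S(q)&=-\mathrm{Re}\int\big[2\,\partial_iv_k\,\partial_i\bar q\,\partial_kq+q\,\nabla\bar q\cdot\nabla(\nabla\cdot\bm v)\big].\nonumber
\end{align}
The coefficients are bounded and tend to zero at infinity. Changing variables along the flow shows likewise that $\mathcal E(e^{-tT}u)$ is smooth in $t$, with $|\dot{\mathcal E}|,|\ddot{\mathcal E}|\lesssim\mathcal E$. We write $\dot{\mathcal E}(u,u')=\mathcal E(u,Yu')$, where $Y$ is bounded uniformly in $\varepsilon$.

The symplectic form
\[
\mathcal K(u,u')=\mathcal E(u,A^{-1}u')=i\langle p,q'\rangle-i\langle q,p'\rangle
\]
is invariant under the transport. For real $\tau$, the resolvent $G_\tau=(A-i\tau)^{-1}$ is determined by $(\mathcal E-i\tau\mathcal K)(\cdot,G_\tau u)=\mathcal K(\cdot,u)$. Differentiating this relation gives
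\begin{equation}\label{Gdot}
\dot G_\tau=-AG_\tau YG_\tau .
\end{equation}
We have $\mathcal N(u)=\frac1\pi\int\mathcal K(u,G_\tau u)\,d\tau$, as a principal value at infinity. Hence
\begin{equation}\label{Ndot}
\dot{\mathcal N}(u)=-\frac1\pi\int\dot{\mathcal E}(G_{-\tau}u,G_\tau u)\,d\tau .
\end{equation}

\paragraph{Adiabatic invariant.}
We cancel \eqref{Ndot} by a correction of lower order, as in proofs of the adiabatic theorem \cite{asy}. Let
\[
\mathcal X(u,u')=\frac i\pi\int\dot{\mathcal E}(G_{-\tau}u,G_\tau^2u')\,d\tau .
\]
Using $AG_\tau=1+i\tau G_\tau$ and $\int G_\tau^2\,d\tau=0$, we find
\begin{equation}\label{cancel}
\mathcal X(-iAu,u)+\mathcal X(u,-iAu)=-\dot{\mathcal N}(u).
\end{equation}

In the energy norm, $\|AG_\tau\|\le1$, while $\|G_\tau\|$ and $\|AG_\tau^2\|$ are both $\lesssim(1+|\tau|)^{-1}$. The form $\dot{\mathcal X}$ has four terms: one contains $\ddot{\mathcal E}$, and each of the others contains one factor \eqref{Gdot}. The integrands of these four terms and of $\mathcal X$ are thus all bounded by a multiple of $\|G_\tau u\|_0\|G_\tau u'\|_0/(1+|\tau|)$. Now $\int(x^2+\tau^2)^{-1}|\tau|^{-1/2}d\tau$ is proportional to $|x|^{-3/2}$. The Cauchy-Schwarz inequality and the spectral theorem then give
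\begin{equation}\label{Xbound}
|\mathcal X(u,u')|+|\dot{\mathcal X}(u,u')|\lesssim\|u\|_{-3/4}\|u'\|_{-3/4},\qquad
\|u\|_{-3/4}^2\le\|u\|_{-1/2}\|u\|_{-1}.
\end{equation}

Let $\mathcal I$ be the sum of $\mathcal N$ and the Hermitian part of $\mathcal X$. We put $b=(s-\mathcal L)u$ and pair this equation with $u$ in the form $\mathcal I$. The term $-iA$ contributes $-\dot{\mathcal N}$ by \eqref{cancel}, and the term $-T$ contributes $\dot{\mathcal N}+\mathrm{Re}\,\dot{\mathcal X}$. What remains is
\[
2\,\mathrm{Re}\,s\;\mathcal I(u)=\mathrm{Re}\,\dot{\mathcal X}(u,u)+2\,\mathrm{Re}\,\mathcal I(u,\mathcal Zu+b).
\]
We divide by $\mathrm{Re}\,s\ge\sigma$ and use \eqref{small} and \eqref{Xbound}. For small $\varepsilon$, this yields
\begin{equation}\label{low}
\|u\|_{-1/2}\lesssim\|u\|_{-1}+\|b\|_{-1/2}.
\end{equation}

\paragraph{Localisation near the vortex.}
Suppose that \eqref{resolvent} fails. There is then a sequence along which
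\[
\varepsilon\to0,\qquad \mathrm{Re}\,s\ge\sigma,\qquad \mathcal N(u)=1,\qquad \|b\|_{-1/2}\to0 .
\]
By \eqref{low}, $\|u\|_{-1}$ stays away from zero. By \eqref{norms}, a subsequence converges weakly in $L^2\times H^{-1}$. We claim that its limit is not zero.

Assume that it is. We first show that the energy of $A^{-1}u$ in any bounded region tends to zero. Split $u=u^<+u^>$ at a fixed large value $\mu$ of $\Lambda$. By \eqref{norms}, the energy of $A^{-1}u^>$ is $\lesssim\mu^{-1}+\varepsilon$. The functions $\Lambda^{-2}p^<$ and $q^<$ are bounded in $H^2$ and tend weakly to zero, so they tend to zero locally in $H^1$. Moreover $B^{-1}q^<$ differs from $q^</n$ by a function of vanishing energy. Indeed,
\[
q^<-B(q^</n)=\Big(1-\frac{n_\varepsilon}{n}\Big)q^<-\frac{\varepsilon^2}{4}\Lambda^2(q^</n),
\]
and $B^{-1/2}$ applied to the right-hand side has norm $\lesssim\varepsilon\|\Lambda q^<\|$. Letting $\mu\to\infty$ proves the local convergence.

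The coefficients in \eqref{Edot} and the function $W$ vanish at infinity. It follows that $\dot{\mathcal E}(A^{-1}u)\to0$ and $\langle\Lambda^{-2}p,Wq\rangle\to0$. We now pair $b=(s-\mathcal L)u$ with $u$ in the scalar product of $\|u\|_{-1}^2=\mathcal K(u,G_0u)$. With \eqref{Gdot} at $\tau=0$, and then \eqref{small},
\begin{align*}
2\,\mathrm{Re}\,s\,\|u\|_{-1}^2&=-\dot{\mathcal E}(A^{-1}u)-2\,\mathrm{Re}\langle\Lambda^{-2}p,Zq\rangle+o(1)\\
&\le2\eta\,\|\Lambda^{-1}p\|\,\|q\|+o(1)\le2\eta c_0\|u\|_{-1}^2+o(1).
\end{align*}
The first $o(1)$ contains $b$ and the term $\varepsilon^2Zp$, whose norm is $O(\varepsilon^{3/2})$. Since $2\eta c_0=\sigma$, we get $\|u\|_{-1}\to0$, a contradiction. The limit is therefore nonzero.

\paragraph{Acoustic limit.}
We test $su=\mathcal Lu+b$ against a smooth, compactly supported function on which the limit does not vanish. This shows that $s$ stays bounded, so we may assume $s\to-i\omega$ with $\mathrm{Im}\,\omega\ge\sigma$. The limit, still written $(q,p)$, satisfies
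\[
(T-i\omega)q=-np,\qquad (T-i\omega)p=Pq
\]
as distributions. Thus $q\neq0$, and each of its azimuthal harmonics gives a solution $\phi=q/h$ of \eqref{phi} with $f=0$. Because $\Gamma\to\Lambda$ on bounded parts of the spectrum, \eqref{norms} gives $\Lambda^{1/2}q\in L^2$. So $q$ is square integrable and lies in $H^{1/2}$.

Near the wall, \eqref{phi} is regular and each harmonic is smooth. The equation for $p$ also passes to the limit against test functions $\zeta(\rho)e^{im\theta}$ with $\zeta(\rho_0)=0$, once $P$ is moved onto the test function. Integrating back by parts leaves the boundary term $\bar\zeta'(\rho_0)q(\rho_0)$, so $q(\rho_0)=0$. Section \ref{sec:horizons} now forces $q=0$. This contradiction proves \eqref{resolvent}.

\paragraph{Nonlinear stability.}
Fix $\sigma=\gamma/4$ and a value of $\varepsilon$ for which \eqref{resolvent} holds. The norm $\|\cdot\|_{-1/2}$ is then equivalent to that of $L^2$. Up to the phase $e^{iS/\varepsilon}$, the operator $\mathcal L$ is a bounded perturbation of the free Schr\"odinger generator. It generates a group, and its resolvent exists for large $\mathrm{Re}\,s$. The bound \eqref{resolvent} continues this resolvent to the whole half-plane $\mathrm{Re}\,s\ge\sigma$.

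The Gearhart-Pr\"uss theorem \cite{pruss} states that a semigroup on a Hilbert space whose resolvent is bounded on such a half-plane grows at most like $e^{\sigma t}$. The free solutions of \eqref{bog} therefore decay at least like $e^{-\gamma t/4}$. This holds in $L^2$, and also in the domain $H^2\cap H^1_0$ of $\mathcal L$. In two dimensions this domain is an algebra, so the nonlinear terms of \eqref{gpe} are $O(\|u\|_{H^2}^2)$ in it. Duhamel's formula and Gr\"onwall's inequality then give exponential decay of all sufficiently small perturbations, as stated.

\section{Superradiance}\label{sec:super}

We now drive the vortex with a continuous probe $\mathrm{Re}\,[f(\rho)e^{-i\omega t+im\theta}]$, where $\omega$ is real and $f$ is smooth and supported on a ring outside the horizon. This amounts to two sidebands of the pump, with charges $J\pm m$. By stability, the linear response settles to
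\[
u=-(\gamma/2-i\omega-\mathcal L)^{-1}(0,f).
\]

According to \eqref{resolvent} and \eqref{norms}, $\mathcal N(u)$ stays bounded as $J\to\infty$. As in Section \ref{sec:stab}, every weak limit solves \eqref{phi} at the frequency $\omega+i\gamma/2$. It is square integrable, lies in $H^{1/2}$ and vanishes at the wall. By Section \ref{sec:horizons} there is only one such solution, so the whole sequence converges. The splitting $q=q^<+q^>$ shows that $q$ converges in $L^2$ on bounded regions.

Outside the horizon, the limit solves \eqref{R}, is ingoing at $r_+$ and decays at infinity. Let $R_{\rm in}$ and $R_{\rm up}$ be the solutions of \eqref{teuk} with these two behaviours. Then
\begin{equation}\label{response}
\lim_{J\to\infty}q(r)=h(r)e^{i\Theta(r)}\int\mathcal G(r,r')\,e^{-i\Theta(r')}\,r'h(r')f(r')\,dr',
\end{equation}
where
\begin{equation}\label{green}
\mathcal G(r,r')=\frac{R_{\rm in}(\min(r,r'))\,R_{\rm up}(\max(r,r'))}{\Delta\,(R_{\rm in}'R_{\rm up}-R_{\rm in}R_{\rm up}')}.
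\end{equation}

\emph{The response of the cavity thus converges to the retarded radial Green function of the Kerr black hole, at frequency $\omega+i\gamma/2$ and separation constant $m^2+Q$.} The wall and the core leave no trace in this limit.

We now tune $Q$ to a Kerr mode of real frequency $\omega\ne0$, and let $\gamma\to0$. The solutions $R_{\rm in}$ and $R_{\rm up}$ are continuous up to the real axis. They remain independent there, by the mode stability of scalar waves on subextremal Kerr at real nonzero frequency \cite{sr}. Hence $\mathcal G$ tends to the Green function of that mode, and $e^{i\Theta}$ becomes a pure phase. Between the horizon and the probe ring, the response is proportional to $he^{i\Theta}R_{\rm in}$. The outgoing and incoming parts of $R_{\rm in}$ give the reflection coefficient of the black hole itself, including its superradiant gain for $0<\omega/m_K<\Omega_H$ \cite{press}.

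It remains to see which modes are compatible with $Q\ge0$. The definition of the separation constant gives
\[
\lambda_{lm_K}\ge l(l+1)-2am_K\omega .
\]
The basic vortex $j=1$ therefore covers all modes with $2am_K\omega\le l(l+1)-m_K^2$. In the superradiant band, $2am_K\omega<2a\Omega_Hm_K^2<m_K^2$. Thus $j=1$ covers the entire band for $|m_K|=1$, at every spin and every $l$. For any other superradiant mode, we take $j=|m_K|$ and probe with $m=\pm1$. Then
\[
Q=\lambda_{lm_K}-1\ge l(l+1)-m_K^2-1\ge0 .
\]
Every superradiant scalar mode of every Kerr black hole with $0<a<M$ is thus reproduced by a stable polariton flow.

For a pulsed probe there is also a rate of convergence. Until the acoustic solution reaches the healing layer, it is smooth and solves \eqref{bog} up to the term $\varepsilon^2Pp/4$. Both $\dot{\mathcal E}$ and $\mathcal Z$ are bounded in the energy norm, uniformly in $\varepsilon$. Gr\"onwall's inequality then bounds the error by $O(J^{-2})$ on any fixed time interval of this kind.

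To give the scales, take $\hbar/m^*=1.5\,\mu\mathrm{m^2/ps}$, as for the sample of \cite{falque}, and $c_\infty=1\,\mu\mathrm{m/ps}$. A black hole with $M=25\,\mu$m and $a=24\,\mu$m corresponds to the charge $J=16$. The horizons lie at $\rho=30$ and $40\,\mu$m, and the ergosurface near $55\,\mu$m. The density at the outer horizon is $1.56$ times its asymptotic value, and $\Omega_H=0.015\,\mathrm{ps}^{-1}$. Resolving the superradiant band with a continuous probe requires $\gamma\ll\Omega_H$, hence lifetimes far longer than the $10$\,ps of \cite{guerrero}.

Our proof gives no numerical value for $J_0$, which depends on the flow, on $Q$ and on $\gamma$. We therefore do not claim that $J=16$ is above the threshold. The results also concern the model \eqref{gpe}, which leaves out disorder, the exciton reservoir and the polarisation dynamics.

\section{Conclusion}

We have shown that a polariton fluid can reproduce scalar wave scattering by a rotating black hole quantitatively. The irrotational vortex \eqref{vortex} has the horizons, equatorial static limit, angular velocity and surface gravity of the Kerr solution. Its sound waves obey the radial Teukolsky equation, with one potential parameter to be set for each mode. The pump and potential \eqref{controls} sustain this flow exactly. For $Q\ge0$, any nonzero loss makes it stable at large charge, and its response converges to the Kerr Green function.

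The same radial equation determines the grey-body factors of the Hawking effect. A natural next step is to add quantum noise to \eqref{gpe}, and to determine how closely the light emitted spontaneously by this vortex follows the spectrum of a Kerr black hole.

\end{document}
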